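\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MS}{\mathcal{M}_{\mathrm{S}}}
\newcommand{\sR}{\mathsf{R}}
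\newcommand{\Gf}{\Gamma_{\fast}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[A short proof of the fast-slow Hamilton-Jacobi limit]{Fast-slow chemical reactions: a short proof of the Hamilton-Jacobi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The large deviations of a mass-action network with fast and slow reactions are encoded in a Hamilton-Jacobi equation whose Hamiltonian contains a factor $1/\eps$. Gao and Stephan identified the limit $\eps\to0$ of its state-constrained solutions as the solution of an effective equation on the slow manifold. We give a short, self-contained proof. The lower bound follows from Young's inequality with three choices of the momentum, and the upper bound from an explicit change of time. No comparison principle, compactness of fluxes, or unique fast equilibrium condition is needed. One clause of the original statement has to be corrected. In the presence of conserved quantities the limit can jump between stoichiometric classes, and locally uniform convergence then fails, even when the domain is a ball. We prove uniform convergence on every compact set on which the limit is continuous, in particular on interior compact subsets of each stoichiometric class.
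\end{abstract}

\maketitle

\section{Introduction}

In many reaction networks some reactions equilibrate long before the others have had any effect, and one would like a reduced model for the slow time scale. For the typical behavior, this means letting $\eps\to0$ in the reaction-rate equation
\[
\dot x=\sum_{r\in\cR_\slow}\big(\Psi_r^+(x)-\Psi_r^-(x)\big)\gamma_r+\frac1\eps\sum_{r\in\cR_\fast}\big(\Psi_r^+(x)-\Psi_r^-(x)\big)\gamma_r ,
\]
where $\Psi_r^\pm$ are mass-action intensities and $\gamma_r\in\mathbb Z^I$ are reaction vectors. This limit was carried out by Bothe \cite{Bot03}. The reduced dynamics takes place on the set of equilibria of the fast reactions.

Rare fluctuations of the underlying jump process are described instead by a Hamilton-Jacobi equation (HJE), see \cite{GL23}. Its Hamiltonian is $H_\eps=H_\slow+\frac1\eps H_\fast$, where
\begin{equation}\label{eq:H}
H_{\bullet}(x,p):=\sum_{r\in\cR_{\bullet}}\Big[\Psi_r^+(x)\big(\e^{\gamma_r\cdot p}-1\big)+\Psi_r^-(x)\big(\e^{-\gamma_r\cdot p}-1\big)\Big],\qquad \bullet\in\{\slow,\fast\}.
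\end{equation}
Gao and Stephan \cite{GS25} studied the state-constrained problem
\begin{equation}\label{eq:HJE}
\begin{aligned}
\pt_tu^\eps+H_\eps(x,\nabla u^\eps)&\le0\quad\text{in }\Omega\times(0,\infty),\\
\pt_tu^\eps+H_\eps(x,\nabla u^\eps)&\ge0\quad\text{on }\Ob\times(0,\infty),
\end{aligned}\tag{{\sf HJE}$_\eps$}
\end{equation}
with initial data $u_0^\eps$, on a bounded domain whose closure lies in $\R^I_+:=(0,\infty)^I$. As in their formulation (see also \cite{Mit08}), the viscosity solution $u^\eps$ is the one given by the variational representation
\begin{equation}\label{eq:ueps}
u^\eps(x,t)=\inf\Big\{u_0^\eps(\xi(0))+\int_0^tL_\eps(\xi,\dot\xi)\ud s:\ \xi\in\AC([0,t];\Ob),\ \xi(t)=x\Big\},
\end{equation}
where $L_\eps(x,\cdot)$ is the Legendre transform of $H_\eps(x,\cdot)$. Their main theorem identifies the limit of $u^\eps$ on the slow manifold $\MS$, the set of fast equilibria in $\Ob$. Its proof has two parts. One is a $\Gamma$-convergence theorem for the action, based on Orlicz bounds for reaction fluxes, Ioffe's theorem and a reconstruction of the fast fluxes. The other is a Lipschitz estimate for \eqref{eq:HJE}, based on the comparison principle. In this paper we obtain the limit directly from \eqref{eq:ueps}.

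\textbf{Challenges and strategies:}
There are three difficulties. First, a curve of bounded action may leave $\MS$ and move very quickly in the fast directions, in particular near its free initial point. We control this with Young's inequality $p\cdot v\le L_\eps(x,v)+H_\eps(x,p)$ alone. A constant momentum orthogonal to the fast reactions gives compactness of the slow variables and lower semicontinuity. Half the gradient of the relative entropy forces the curve onto $\MS$. The gradient of $u_0^\eps$ shows that nothing is gained in an initial layer.

Secondly, a curve in $\MS$ of finite effective action may have unbounded speed, and the fast reactions must keep up with it. We slow the curve down by the factor $1+\sqrt\eps\,(1+L_\eff)$. A quadratic bound on the fast cost then suffices, and the error is $O(\sqrt\eps)$ uniformly on $\MS$.

Thirdly, nothing is known about the shape of $\MS$. Neither of these arguments pushes a curve away from the boundary, so no regularity is needed.

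\textbf{Main result:}
Let $\Gamma$ be the span of all reaction vectors. The sets $x+\Gamma$ are called stoichiometric classes. The fast detailed balance condition \eqref{FDB}, the interior $\MS^o$ and well-prepared data are defined in Section \ref{sec2}. The functions $L_\eff$ and $H_\eff$ are given in \eqref{eq:Leff} and \eqref{eq:Heff}.

\begin{thm*}
Let $\Omega$ be a bounded open set with $\Ob\subset\R^I_+$. Assume \eqref{FDB}, and let the initial data satisfy Assumption \ref{asmp:data}.
\begin{enumerate}[(i)]
\item For every $(x,t)\in\MS\times[0,\infty)$, the value $u^\eps(x,t)$ converges as $\eps\to0$ to
\begin{equation}\label{eq:ustar}
u^*(x,t):=\inf\Big\{u_0^*(\xi(0))+\int_0^tL_\eff(\xi,\dot\xi)\ud s:\ \xi\in\AC([0,t];\MS),\ \xi(t)=x\Big\}.
\end{equation}
\item The convergence is uniform on $K\times[0,T]$ whenever $K\subset\MS$ is compact and the restriction of $u^*$ to $K\times[0,T]$ is continuous. This is the case for every compact $K\subset\MS^o$ contained in one stoichiometric class, and hence for every compact $K\subset\MS^o$ if $\Gamma=\R^I$.
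\item The function $u^*$ is a viscosity solution of
\begin{equation}\label{eq:HJE0}
\begin{aligned}
\pt_tu+H_\eff(x,d_xu)&\le0\quad\text{in }\MS^o\times(0,\infty),\\
\pt_tu+H_\eff(x,d_xu)&\ge0\quad\text{on }\MS\times(0,\infty),\\
u(\cdot,0)&=u_0^*\quad\text{on }\MS.
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm*}

This differs from the Main Theorem of \cite{GS25} in two respects. The unique fast equilibrium condition assumed there has been dropped. On the other hand, \cite{GS25} asserts uniform convergence for \emph{every} compact $K\subset\MS^o$, also when $\Gamma\ne\R^I$. We do not prove that assertion, because \emph{it is false}: Proposition \ref{prop:example} gives a counterexample that satisfies all the hypotheses of \cite{GS25}. The condition in (ii) is the sharp replacement. The solutions $u^\eps$ considered in \cite{GS25} are continuous, and a uniform limit of continuous functions is continuous. For such solutions, (ii) therefore covers every set $K$ for which the original assertion holds.

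Fast-reaction limits have been obtained by $\Gamma$-convergence for gradient systems \cite{MS20,MPS21} and for linear networks without detailed balance \cite{PR23}. Large deviations of multiscale Markov processes are treated in \cite{Pop17,KS20}. The closest work is \cite{GS25}, which contains the only earlier proof known to us. From it we take the effective problem, the division into a lower and an upper bound, the use of the relative entropy to reach $\MS$, and the verification of \eqref{eq:HJE0} by dynamic programming. Its $\Gamma$-convergence theorem on the closed orthant is a separate result, which we neither use nor reprove.

Our other tools also have precedents. The reconstruction map comes from \cite{MPS21}, and the injectivity argument behind it is classical \cite{HJ72}. Testing with a fraction of the relative entropy is the idea of the inequality in \cite{HPST20}. Our lower semicontinuity step is a one-dimensional form of the blow-up argument \cite{FM92}. Slowing a curve down where it is fast is the standard way to exclude the Lavrentiev phenomenon \cite{ASC94,CM24}. It is also well known that state-constrained value functions may be discontinuous without an inward pointing condition such as that of \cite{Son86}. No result from these papers is used in the proofs, which rely only on textbook real and convex analysis.

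Section \ref{sec2} fixes the setting and parametrizes the fast equilibria. Section \ref{sec3} derives the basic estimates from Young's inequality. Section \ref{sec4} proves part (i) of the Main Theorem. Section \ref{sec5} proves part (ii) and gives the counterexample, and Section \ref{sec6} proves part (iii).

\section{Setup and basic properties of the fast-slow reaction system}\label{sec2}

\subsection{Reactions and initial data}
The finite set of reactions is $\cR=\cR_\slow\cup\cR_\fast$. Reaction $r$ has stoichiometric coefficients $\gamma_r^\pm\in\mathbb Z_{\ge0}^I$ and rate constants $k_r^\pm>0$, and
\[
\gamma_r=\gamma_r^--\gamma_r^+,\qquad \Psi_r^\pm(x)=k_r^\pm\prod_{i=1}^Ix_i^{\gamma_{ri}^\pm}.
\]
Reactions with $k_r^+=k_r^-=0$ are discarded. Let $\Gf$ be the span of the fast reaction vectors, and let $Q$ be the orthogonal projection of $\R^I$ onto $\Gf^\perp$. We regard $Qx$ as the slow variable. Functions in $C^1(\Ob)$ are understood as restrictions of $C^1$ functions on $\R^I$, so the chain rule applies along curves that touch $\pt\Omega$.

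\begin{asmp}[Well-prepared initial data]\label{asmp:data}
The functions $u_0^\eps$, $0<\eps\le1$, are bounded in $C^1(\Ob)$ and satisfy $\nabla u_0^\eps\in\Gf^\perp$ on $\Ob$. There is $u_0^*\in C^1(\Ob)$ such that $\delta_\eps:=\max_{\Ob}|u_0^\eps-u_0^*|\to0$.
\end{asmp}

The letters $c,C$ denote positive constants that depend only on the network, on $\Omega$ and on the bounds for the data. They never depend on $\eps$ or $t$. For example, $c\le\Psi_r^\pm\le C$ on $\Ob$.

\subsection{Fast detailed balance and the reconstruction map}
Throughout we assume
\begin{equation}\label{FDB}
\text{there is }x^*\in\R^I_+\text{ such that }\Psi_r^+(x^*)=\Psi_r^-(x^*)\text{ for all }r\in\cR_\fast.\tag{{\sf FDB}}
\end{equation}
With logarithms, exponentials, products and quotients of vectors taken componentwise, this gives
\begin{equation}\label{eq:ratio}
\frac{\Psi_r^-(x)}{\Psi_r^+(x)}=\e^{\gamma_r\cdot\log(x/x^*)}\qquad(x\in\R^I_+,\ r\in\cR_\fast).
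\end{equation}
The positive fast equilibria therefore form the smooth manifold
\[
\cE:=\{x\in\R^I_+:\Psi_r^+(x)=\Psi_r^-(x)\text{ for all }r\in\cR_\fast\}=\{x^*\e^{p}:p\in\Gf^\perp\}.
\]
The slow manifold is the compact set $\MS:=\cE\cap\Ob$, and $\MS^o$ is its interior relative to $\cE$.

\begin{lem}\label{lem:R}
The projection $Q$ maps $\cE$ diffeomorphically onto an open subset of $\Gf^\perp$. Moreover,
\begin{equation}\label{eq:bilip}
|x-y|\le C|Qx-Qy|\qquad\text{for all }x,y\in\MS.
\end{equation}
\end{lem}

\begin{proof}
For $x,y\in\cE$ we have $\log x-\log y\in\Gf^\perp$, so
\[
\sum_i\frac{(x_i-y_i)^2}{\max\{x_i,y_i\}}\le(x-y)\cdot(\log x-\log y)=(Qx-Qy)\cdot(\log x-\log y).
\]
Hence $Q$ is injective on $\cE$. Since the logarithm is Lipschitz on $\Ob$, we also get \eqref{eq:bilip}. The derivative of $p\mapsto Q(x^*\e^p)$ is $Q\operatorname{diag}(x^*\e^p)$, which is positive definite on $\Gf^\perp$. The inverse function theorem completes the proof.
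\end{proof}

The inverse $\sR:Q(\cE)\to\cE$ is called the reconstruction map.

\section{Fast-slow and effective Hamiltonian and Lagrangian}\label{sec3}

\subsection{The effective functions}
For $\alpha,\beta>0$ put
\[
S(J|\alpha,\beta):=\sup_{\zeta\in\R}\big\{\zeta J-\alpha(\e^\zeta-1)-\beta(\e^{-\zeta}-1)\big\}.
\]
This function is nonnegative and jointly continuous, and it is convex and superlinear in $J$. For $x\in\cE$, the effective Lagrangian and Hamiltonian are
\begin{align}
L_\eff(x,v)&:=\inf\Big\{\sum_{r\in\cR_\slow}S\big(J_r|\Psi_r^+(x),\Psi_r^-(x)\big):\ Qv=\sum_{r\in\cR_\slow}J_rQ\gamma_r\Big\},\label{eq:Leff}\\
H_\eff(x,p)&:=H_\slow(x,p)\ \text{ if }p\in\Gf^\perp,\qquad H_\eff(x,p):=+\infty\ \text{ otherwise}.\label{eq:Heff}
\end{align}
Note that $L_\eff(x,v)$ depends on $v$ only through $Qv$, and is finite exactly when $v\in\Gamma$. By superlinearity, the infimum is attained when it is finite, and $L_\eff(x,\cdot)$ is convex and lower semicontinuous. Writing $v=\sum_{r\in\cR_\slow}J_r\gamma_r+w$ and maximizing separately over the $J_r$ and over $w\in\Gf$, we find that its Legendre transform is $H_\eff(x,\cdot)$. By biconjugation,
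\begin{equation}\label{eq:dual}
L_\eff(x,v)=\sup_{p\in\Gf^\perp}\{p\cdot v-H_\slow(x,p)\}.
\end{equation}

We write $L_0:=L_\eff$ and $\cA_\eps(\xi;a,b):=\int_a^bL_\eps(\xi,\dot\xi)\ud s$ for $\eps\ge0$. Since $H_\eps(x,0)=0$, all these Lagrangians are nonnegative.

\subsection{Estimates from Young's inequality}
We need three facts about $H_\fast$. The first is that $H_\fast(x,p)=0$ for $p\in\Gf^\perp$. Together with \eqref{eq:dual}, this gives
\begin{equation}\label{eq:young}
p\cdot v\le L_\eps(x,v)+H_\slow(x,p)\qquad(p\in\Gf^\perp,\ \eps\ge0),
\end{equation}
for $x\in\Ob$ if $\eps>0$, and for $x\in\MS$ if $\eps=0$. Secondly, by \eqref{eq:ratio},
\begin{equation}\label{eq:D}
H_\fast\big(x,\tfrac12\log(x/x^*)\big)=-D(x),\qquad D(x):=\sum_{r\in\cR_\fast}\Big(\sqrt{\Psi_r^+(x)}-\sqrt{\Psi_r^-(x)}\Big)^2 .
\end{equation}
The function $D$ is continuous, and its zero set in $\Ob$ is $\MS$. Thirdly, since the fast reaction vectors span $\Gf$,
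\begin{equation}\label{eq:quad}
H_\fast(x,p)=\sum_{r\in\cR_\fast}2\Psi_r^+(x)\big(\cosh(\gamma_r\cdot p)-1\big)\ge c|p-Qp|^2\qquad(x\in\MS).
\end{equation}
We also have $H_\slow\ge-C$ on $\Ob\times\R^I$. Consequently $L_\eps(x,0)\le C$ for $x\in\MS$ and $\eps\ge0$.

\begin{lem}\label{lem:three}
Let $\eps>0$, $\xi\in\AC([0,t];\Ob)$ and $0\le a\le b\le t$. Then
\begin{align}
|Q\xi(b)-Q\xi(a)|&\le N^{-1}\cA_\eps(\xi;a,b)+C_N(b-a)\quad\text{for every }N>0,\label{eq:A}\\
u_0^\eps(\xi(a))&\le u_0^\eps(\xi(0))+\cA_\eps(\xi;0,a)+Ca,\label{eq:B}\\
\frac1\eps\int_0^tD(\xi)\ud s&\le\cA_\eps(\xi;0,t)+C(1+t).\label{eq:C}
\end{align}
Estimate \eqref{eq:A} also holds for $\eps=0$ and curves in $\MS$.
\end{lem}

\begin{proof}
For \eqref{eq:A}, integrate \eqref{eq:young} over $[a,b]$ and maximize over constant $p\in\Gf^\perp$ with $|p|\le N$. For \eqref{eq:B}, integrate \eqref{eq:young} over $[0,a]$ with $p=\nabla u_0^\eps(\xi(s))$. For \eqref{eq:C}, take $p=\frac12\log(\xi(s)/x^*)$, which is bounded. This is $\frac12\nabla\mathcal H(\xi(s))$ for the relative entropy $\mathcal H(x)=\sum_i\big(x_i\log(x_i/x_i^*)-x_i+x_i^*\big)$. By Young's inequality and \eqref{eq:D},
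\[
\frac12\frac{\mathrm d}{\mathrm ds}\mathcal H(\xi)\le L_\eps(\xi,\dot\xi)+C-\frac1\eps D(\xi).
\]
Integrate, and use that $\mathcal H$ is bounded on $\Ob$.
\end{proof}

\begin{lem}\label{lem:time}
For $\eps>0$, $x\in\MS$ and $t,h\ge0$ we have $|u^\eps(x,t+h)-u^\eps(x,t)|\le Ch$. In particular, $|u^\eps(x,t)|\le C(1+t)$.
\end{lem}

\begin{proof}
Prolonging a curve by resting at $x$ for time $h$ costs $hL_\eps(x,0)\le Ch$. Deleting the initial piece of duration $h$ from a curve increases its total cost in \eqref{eq:ueps} by at most $Ch$, by \eqref{eq:B}.
\end{proof}

\section{Convergence of the variational representation}\label{sec4}

\begin{prop}[Lower bound]\label{prop:lower}
If $\eps_n\to0$ and $(x_n,t_n)\to(x,t)$ in $\MS\times[0,\infty)$, then
\[
m:=\liminf_{n\to\infty}u^{\eps_n}(x_n,t_n)\ge u^*(x,t).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:time}, $m$ is finite and we may assume $t_n=t$. The case $t=0$ is clear, so let $t>0$. We pass to subsequences without relabeling. Choose $\xi_n\in\AC([0,t];\Ob)$ with $\xi_n(t)=x_n$ and
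\[
u_0^{\eps_n}(\xi_n(0))+F_n(t)\to m,\qquad\text{where }F_n(s):=\cA_{\eps_n}(\xi_n;0,s).
\]
The functions $F_n$ are nondecreasing and bounded by a common constant $B$. By Helly's selection theorem, they converge pointwise to a nondecreasing function $F$.

\textbf{Step 1: The limit curve.} For nonoverlapping intervals $[a_j,b_j]$ and any $N>0$, \eqref{eq:A} gives
\[
\sum_j|Q\xi_n(b_j)-Q\xi_n(a_j)|\le B/N+C_N\sum_j(b_j-a_j).
\]
By the Arzel\`a--Ascoli theorem, $Q\xi_n$ converges uniformly to a curve $q$. The curve $q$ satisfies the same estimate, so it is absolutely continuous. By \eqref{eq:C}, we may also assume $D(\xi_n(s))\to0$ for a.e.\ $s$. For such $s$, every limit point $y$ of $\xi_n(s)$ lies in $\MS$ and satisfies $Qy=q(s)$. Hence $q(s)\in Q(\MS)$ and $\xi_n(s)\to\sR(q(s))$. Since $Q(\MS)$ is closed, it contains $q(s)$ for all $s$. By \eqref{eq:bilip}, the curve $\xi:=\sR\circ q$ belongs to $\AC([0,t];\MS)$, and $\xi(t)=\sR(Qx)=x$.

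\textbf{Step 2: Its action.} Fix $p\in\Gf^\perp$ and integrate \eqref{eq:young} along $\xi_n$ over $[a,b]$. We have $p\cdot\xi_n=p\cdot Q\xi_n\to p\cdot\xi$ everywhere, and $\xi_n\to\xi$ a.e. Dominated convergence gives
\[
p\cdot(\xi(b)-\xi(a))-\int_a^bH_\slow(\xi,p)\ud s\le F(b)-F(a)\qquad(0\le a<b\le t).
\]
At every point where $\xi$ and $F$ are differentiable, it follows that $p\cdot\dot\xi-H_\slow(\xi,p)\le F'$ for all $p\in\Gf^\perp$. By \eqref{eq:dual}, $L_\eff(\xi,\dot\xi)\le F'$ a.e., and so $\cA_0(\xi;a,t)\le F(t)-F(a)$.

\textbf{Step 3: The initial layer.} By \eqref{eq:B},
\[
u_0^{\eps_n}(\xi_n(a))+F_n(t)-F_n(a)\le u_0^{\eps_n}(\xi_n(0))+F_n(t)+Ca .
\]
For a.e.\ $a$ we have $\xi_n(a)\to\xi(a)$, and then Step 2 yields $u_0^*(\xi(a))+\cA_0(\xi;a,t)\le m+Ca$. Letting $a\downarrow0$, we conclude that $u^*(x,t)\le u_0^*(\xi(0))+\cA_0(\xi;0,t)\le m$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
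For all $\eps\in(0,1]$ and $(x,t)\in\MS\times[0,\infty)$,
\[
u^\eps(x,t)\le u^*(x,t)+\delta_\eps+C(1+t)\sqrt\eps .
\]
\end{prop}

\begin{proof}
Comparison with the constant curve shows that the infimum \eqref{eq:ustar} may be restricted to curves with $\cA_0(\xi;0,t)\le C(1+t)$. Fix such a curve $\xi$ and set
\[
g:=1+L_\eff(\xi,\dot\xi),\qquad\lambda:=1+\sqrt\eps\,g,\qquad h:=\sqrt\eps\int_0^tg\ud s\le C(1+t)\sqrt\eps .
\]

\textbf{Step 1: A pointwise estimate.} Fix a time at which $\dot\xi$ exists and $g<\infty$. Let $J$ be optimal in \eqref{eq:Leff} for $L_\eff(\xi,\dot\xi)$, and write $\dot\xi=v+w$ with $v=\sum_{r\in\cR_\slow}J_r\gamma_r$ and $w\in\Gf$. By the definition of $S$,
\begin{equation}\label{eq:slowpart}
p\cdot v-H_\slow(\xi,p)\le L_\eff(\xi,\dot\xi)\qquad\text{for all }p\in\R^I.
\end{equation}
Taking $|p|\le1$ gives $|v|\le Cg$. By \eqref{eq:bilip}, $|\dot\xi|\le C|Q\dot\xi|=C|Qv|$, so $|w|\le Cg$ as well. Now \eqref{eq:slowpart}, the bound $H_\slow\ge-C$ and \eqref{eq:quad} give
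\begin{align*}
\lambda L_\eps(\xi,\dot\xi/\lambda)
&=\sup_p\Big\{p\cdot v-\lambda H_\slow(\xi,p)+(p-Qp)\cdot w-\frac\lambda\eps H_\fast(\xi,p)\Big\}\\
&\le L_\eff(\xi,\dot\xi)+C(\lambda-1)+\frac{C\eps|w|^2}{\lambda}
\ \le\ L_\eff(\xi,\dot\xi)+C\sqrt\eps\,g .
\end{align*}

\textbf{Step 2: The change of time.} The function $\sigma(s):=\int_0^s\lambda$ maps $[0,t]$ onto $[0,t+h]$ and has an increasing Lipschitz inverse. Hence $\eta:=\xi\circ\sigma^{-1}$ is absolutely continuous, runs from $\xi(0)$ to $x$ inside $\MS$, and satisfies $\dot\eta\circ\sigma=\dot\xi/\lambda$ a.e. By Step 1,
\[
\cA_\eps(\eta;0,t+h)=\int_0^t\lambda L_\eps(\xi,\dot\xi/\lambda)\ud s\le\cA_0(\xi;0,t)+Ch .
\]
Using Lemma \ref{lem:time}, we obtain
\[
u^\eps(x,t)\le u^\eps(x,t+h)+Ch\le u_0^*(\xi(0))+\cA_0(\xi;0,t)+\delta_\eps+Ch .
\]
It remains to take the infimum over $\xi$.
\end{proof}

\begin{cor}\label{cor:pointwise}
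We have $u^\eps\to u^*$ pointwise on $\MS\times[0,\infty)$. The function $u^*$ is lower semicontinuous, and
\begin{equation}\label{eq:timestar}
|u^*(x,t+h)-u^*(x,t)|\le Ch\qquad(x\in\MS,\ t,h\ge0).
\end{equation}
\end{cor}

\begin{proof}
If $(x_n,t_n)\to(x,t)$ and $\eps_n\to0$, the two propositions give
\[
u^*(x,t)\le\liminf_nu^{\eps_n}(x_n,t_n)\le\limsup_n\, u^{\eps_n}(x_n,t_n)\le\limsup_n\, u^*(x_n,t_n).
\]
Constant sequences give pointwise convergence. Applying the inequality to subsequences gives lower semicontinuity. Finally, \eqref{eq:timestar} is the limit of Lemma \ref{lem:time}.
\end{proof}

\section{Uniform convergence of the viscosity solutions}\label{sec5}

\subsection{Continuity of the limit and uniform convergence}

\begin{prop}\label{prop:uniform}
Let $K\subset\MS$ be compact and $T>0$.
\begin{enumerate}[(a)]
\item If the restriction of $u^*$ to $K\times[0,T]$ is continuous, then $u^\eps\to u^*$ uniformly on $K\times[0,T]$.
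\item This restriction is continuous if $K\subset\MS^o$ and $K$ lies in one stoichiometric class.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Proposition \ref{prop:upper} bounds $u^\eps-u^*$ from above uniformly. If uniform convergence failed, there would thus be $\kappa>0$, $\eps_n\to0$ and $(x_n,t_n)\to(x,t)$ in $K\times[0,T]$ with $u^{\eps_n}(x_n,t_n)\le u^*(x_n,t_n)-\kappa$. The right-hand side tends to $u^*(x,t)-\kappa$, which contradicts Proposition \ref{prop:lower}.

(b) The set $Q(\MS^o)$ is open in $\Gf^\perp$ and contains the compact set $Q(K)$. Hence, if $x,y\in K$ and $h:=|y-x|>0$ is small enough, the segment from $Qx$ to $Qy$ lies in $Q(\MS)$. Put $v:=(y-x)/h$. The curve $s\mapsto\sR(Qx+sQv)$, $0\le s\le h$, joins $x$ to $y$ in $\MS$. Since $v$ is a unit vector in $\Gamma$, we can write $v=\sum_{r\in\cR}J_r\gamma_r$ with $|J|\le C$. The slow components of $J$ are admissible in \eqref{eq:Leff}, so $L_\eff\le C$ along this curve. Appending it to curves that end at $x$ gives $u^*(y,t+h)\le u^*(x,t)+Ch$. By \eqref{eq:timestar} and symmetry, $|u^*(y,t)-u^*(x,t)|\le C|y-x|$. Together with \eqref{eq:timestar}, this proves continuity.
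\end{proof}

\subsection{Failure of uniform convergence across stoichiometric classes}
This subsection is not needed for the proof of the Main Theorem. It shows that the restriction in part (ii) cannot be removed. The reason is that the intersection of $\MS$ with a stoichiometric class can split into two pieces as the class varies. Consider the network
\[
\emptyset\rightleftharpoons X_1+X_2\quad\text{(fast)},\qquad X_3\rightleftharpoons X_1+X_3\quad\text{(slow)},
\]
with all rate constants equal to $1$, and take
\[
\Omega=\big\{x\in\R^3:|x-(3,3,3)|^2<\tfrac{33}4\big\},\qquad u_0^\eps(x)=u_0^*(x)=\Lambda(x_1-x_2),\quad\Lambda>0 .
\]
Here $\Ob\subset\R^3_+$, $\Gf=\R(1,1,0)$ and $\Gamma=\R^2\times\{0\}$. Assumption \ref{asmp:data} holds, and \eqref{FDB} holds with $x^*=(1,1,1)$. The fast equilibria are given by $x_1x_2=1$. Every line parallel to $\Gf$ that meets the closed orthant contains exactly one of them in that orthant, which is the unique fast equilibrium condition of \cite{GS25}.

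\begin{prop}\label{prop:example}
Let $y_z:=(2,\frac12,z)$ and $K:=\{y_z:\frac72\le z\le\frac{15}4\}$. Then $K$ is a compact subset of $\MS^o$. If $\Lambda$ is large enough, then $u^*(\cdot,1)$ is discontinuous on $K$, and
\[
\sup_{x\in K}|u^\eps(x,1)-u^*(x,1)|\ge1\qquad\text{for every }\eps\in(0,1].
\]
\end{prop}

\begin{proof}
If $x_1x_2=1$, then $(x_1-3)^2+(x_2-3)^2=(x_1+x_2-3)^2+7$. Therefore
\begin{equation}\label{eq:Mexample}
\MS=\big\{x\in\R^3_+:\ x_1x_2=1,\ (x_1+x_2-3)^2+(x_3-3)^2\le\tfrac54\big\}.
\end{equation}
The inequality is strict on $K$, so $K\subset\MS^o$.

Let $\frac72<z\le\frac{15}4$. A curve in $\MS$ that has finite effective action and ends at $y_z$ stays in the plane $x_3=z$. By \eqref{eq:Mexample}, $(1,1,z)\notin\MS$, so the curve never meets $\{x_1=x_2\}$. It therefore starts in $\{x_1>x_2\}$, and
\begin{equation}\label{eq:above}
u^*(y_z,1)\ge0\qquad(\tfrac72<z\le\tfrac{15}4).
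\end{equation}

In the plane $x_3=\frac72$, on the other hand, the curve $\xi(s):=(2^{2s-1},2^{1-2s},\frac72)$, $0\le s\le1$, lies in $\MS$ because $2\le\xi_1+\xi_2\le\frac52$. It ends at $y_{7/2}$, and $u_0^*(\xi(0))=-\frac32\Lambda$. For $v_3=0$ we have
\[
L_\eps(x,v)=S(v_1-v_2\,|\,x_3,\,x_1x_3)+S(v_2\,|\,1/\eps,\,x_1x_2/\eps),
\]
which is continuous on $\Ob\times\Gamma$. Thus $A:=\cA_1(\xi;0,1)$ is finite, and it does not depend on $\Lambda$. By \eqref{eq:dual} and \eqref{eq:quad}, $L_\eff\le L_\eps\le L_1$ on $\MS$. Choose $\Lambda$ with $A-\frac32\Lambda\le-1$. Then $u^*(y_{7/2},1)\le-1$, so $u^*(\cdot,1)$ is discontinuous on $K$.

Finally, fix $\eps\in(0,1]$. For $0<\theta\le1$, the curve $(1-\theta)\xi+\theta y_{15/4}$ lies in the convex set $\Ob$, has velocity in $\Gamma$, and ends at $y_{7/2+\theta/4}$. Use it in \eqref{eq:ueps} and let $\theta\downarrow0$. By the continuity of $L_\eps$,
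\[
\limsup_{z\downarrow7/2}u^\eps(y_z,1)\le-\tfrac32\Lambda+\cA_\eps(\xi;0,1)\le-1 .
\]
Comparison with \eqref{eq:above} finishes the proof.
\end{proof}

\begin{rem}
In the arXiv version of \cite{GS25}, uniform convergence is deduced in Corollary 5.7 from the Arzel\`a--Ascoli theorem. However, the spatial estimate of Proposition 5.4 there concerns only directions in $\Gamma$, so it gives no equicontinuity across classes. The example also explains why we estimate $u^\eps$ only on $\MS$. The plane $x_3=5$ contains the point $x=(3,3,5)\in\Omega$ but misses $\MS$. Hence \eqref{eq:C} gives $u^\eps(x,t)\ge ct/\eps-C(1+t)$, and no Lipschitz bound in time can hold on all of $\Omega$ uniformly in $\eps$.
\end{rem}

\section{Identification of the effective HJE}\label{sec6}

By Lemma \ref{lem:R}, a test function $\phi\in C^1(\cE\times(0,\infty))$ has the form $\phi(x,t)=\psi(Qx,t)$ with $\psi$ of class $C^1$. The vector $p_\phi(x,t):=\nabla\psi(Qx,t)$ is the unique element of $\Gf^\perp$ such that $d_x\phi[v]=p_\phi\cdot v$ for all $v\in T_x\cE$. Accordingly, $H_\eff(x,d_x\phi)$ means $H_\eff(x,p_\phi)=H_\slow(x,p_\phi)$.

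\begin{defn}
A function $u$ on $\MS\times(0,\infty)$ is a subsolution of \eqref{eq:HJE0} if, for every test function $\phi$, we have $\pt_t\phi+H_\eff(x,d_x\phi)\le0$ at each local maximum of $u-\phi$ in $\MS^o\times(0,\infty)$. It is a supersolution if the opposite inequality holds at each local minimum of $u-\phi$ relative to $\MS\times(0,\infty)$.
\end{defn}

Since $u^*$ may be discontinuous, we also treat its upper semicontinuous envelope $\bar u$. By Corollary \ref{cor:pointwise}, $u^*$ is its own lower semicontinuous envelope.

\begin{thm}\label{thm:viscosity}
Both $u^*$ and $\bar u$ are subsolutions of \eqref{eq:HJE0}, and $u^*$ is a supersolution.
\end{thm}

\begin{proof}
Splitting and concatenating curves in \eqref{eq:ustar} gives, for $0<h<t$,
\begin{equation}\label{eq:DPP}
u^*(x,t)=\inf\big\{u^*(\xi(t-h),t-h)+\cA_0(\xi;t-h,t):\ \xi\in\AC([t-h,t];\MS),\ \xi(t)=x\big\}.
\end{equation}

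\textbf{Step 1: Subsolution.} A local maximum of $u^*-\phi$ is also one of $\bar u-\phi$. So let $\bar u-\phi$ have a local maximum at $(x_0,t_0)\in\MS^o\times(0,\infty)$, and normalize its value to $0$. Put $p:=p_\phi(x_0,t_0)$ and
\[
J_r:=\Psi_r^+(x_0)\e^{\gamma_r\cdot p}-\Psi_r^-(x_0)\e^{-\gamma_r\cdot p},\quad v:=\sum_{r\in\cR_\slow}J_r\gamma_r,\quad\ell(x):=\sum_{r\in\cR_\slow}S\big(J_r|\Psi_r^+(x),\Psi_r^-(x)\big).
\]
Then $\ell$ is continuous and $L_\eff(x,v)\le\ell(x)$. At $x_0$, the suprema defining $S$ are attained at $\zeta=\gamma_r\cdot p$, so $\ell(x_0)=p\cdot v-H_\slow(x_0,p)$. For small $h$ and $(x,t)$ near $(x_0,t_0)$, the curve $s\mapsto\sR(Qx-(t-s)Qv)$ is admissible in \eqref{eq:DPP}. Since $u^*\le\phi$ near $(x_0,t_0)$,
\[
u^*(x,t)\le\psi(Qx-hQv,t-h)+\int_0^h\ell\big(\sR(Qx-sQv)\big)\ud s .
\]
Let $(x,t)\to(x_0,t_0)$ along a sequence on which $u^*$ tends to $\bar u(x_0,t_0)=\psi(Qx_0,t_0)$. Then divide by $h$ and let $h\downarrow0$. This gives $\pt_t\phi(x_0,t_0)+p\cdot v\le\ell(x_0)$, that is, $\pt_t\phi(x_0,t_0)+H_\slow(x_0,p)\le0$.

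\textbf{Step 2: Supersolution.} Let $u^*-\phi$ have a local minimum at $(x_0,t_0)\in\MS\times(0,\infty)$, again with value $0$. For small $h$, choose a curve $\xi_h$ that attains the infimum \eqref{eq:DPP} for $u^*(x_0,t_0)$ up to $h^2$, and put $A_h:=\cA_0(\xi_h;t_0-h,t_0)$. Since $u^*$ is bounded on $\MS\times[0,t_0]$, the numbers $A_h$ are bounded. By \eqref{eq:A} and \eqref{eq:bilip},
\[
\sup_s|\xi_h(s)-x_0|\le C(A_h/N+C_Nh)\qquad\text{for every }N>0,
\]
so this supremum tends to $0$ with $h$. For small $h$, the minimum property and \eqref{eq:young} then give
\[
A_h-h^2\le\phi(x_0,t_0)-\phi(\xi_h(t_0-h),t_0-h)\le A_h+\int_{t_0-h}^{t_0}\big[\pt_t\phi+H_\slow(\xi_h,p_\phi)\big]\ud s ,
\]
where $\pt_t\phi$ and $p_\phi$ are evaluated at $(\xi_h(s),s)$. Cancel $A_h$, divide by $h$ and let $h\downarrow0$. We obtain $\pt_t\phi+H_\slow(x_0,p_\phi)\ge0$ at $(x_0,t_0)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
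Part (i) is Corollary \ref{cor:pointwise}, and part (ii) is Proposition \ref{prop:uniform}. The two inequalities in part (iii) are Theorem \ref{thm:viscosity}. The initial condition holds by \eqref{eq:ustar}, and it is attained uniformly as $t\downarrow0$ by \eqref{eq:timestar}.
\end{proof}

\end{document}
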